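\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newreptheorem{theorem}{Theorem}
\newreptheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim.}\ }{\hfill$\dashv$\par\medskip}

\DeclareMathOperator{\Gal}{Gal}
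\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\tle}{\trianglelefteq}

\title{Dense Ideals, Supercompactness, and the Galvin Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every regular uncountable $\kappa$ below an almost huge cardinal, a normal $\kappa^+$-dense ideal on $\kappa^+$ can be added by $\kappa$-directed closed forcing. Hence the successor of a supercompact cardinal can carry such an ideal, answering a question of Benhamou and Weltsch. From a huge cardinal we obtain a model of $\GCH$ with a proper class of supercompact cardinals in which every successor of a regular cardinal carries a dense ideal. As an application, we show that a uniform $\kappa$-complete ultrafilter over $\kappa^+$ can have the Galvin property and can fail to be $(\kappa,\kappa^+)$-regular. Both are impossible under the Ultrapower Axiom. The main tool is a new collapse built from trees whose successor sets are compact spaces.
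\end{abstract}

\maketitle

\section*{Introduction}

Galvin proved that if $\lambda^{<\lambda}=\lambda$, then among any $\lambda^+$ members of a normal filter over $\lambda$ there are $\lambda$ many whose intersection is still in the filter \cite{BHM}. The conclusion makes sense for any filter.

\begin{definition*}
For a filter $F$ and cardinals $\mu\leq\nu$, $\Gal(F,\mu,\nu)$ says that every $\nu$-sequence of members of $F$ has a subsequence of length $\mu$ with intersection in $F$. A uniform ultrafilter $U$ over $\lambda$ has the \emph{Galvin property} if $\Gal(U,\lambda,\lambda^+)$ holds.
\end{definition*}

Normal measures on measurable cardinals have this property. For $\sigma$-complete ultrafilters over successor cardinals, the known results point the other way. Benhamou and Goldberg \cite{BG} showed that under the Ultrapower Axiom (UA) no uniform $\sigma$-complete ultrafilter over a successor cardinal has the Galvin property. Benhamou and Weltsch identified regularity as an obstruction in $\ZFC$:

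\begin{theorem*}[{\cite[Cor.~2.9]{BW}}]
Suppose that $\kappa$ is a strong limit cardinal, $\cf(\lambda)>\kappa$ and $2^{<\lambda}=\lambda$. Then $\Gal(U,\kappa,2^\lambda)$ fails for every $\sigma$-complete $(\kappa,\lambda)$-regular ultrafilter $U$ over $\lambda$.
\end{theorem*}

They also showed that under UA every uniform $\sigma$-complete ultrafilter over $\kappa^+$ is $(\kappa,\kappa^+)$-regular \cite[Thm.~3.2]{BW}. The standard source of non-regular ultrafilters over successor cardinals is a dense ideal \cite{Laver82}, and Benhamou, Moore and Serafin \cite{BMS} used dense ideals to produce ultrafilters with the Galvin property. Those constructions do not provide $\sigma$-completeness. This raises the problem of whether dense ideals can coexist with supercompactness.

\begin{question*}[{\cite[Question~2.23]{BW}}]
Can a $\kappa^+$-supercompact cardinal $\kappa$ have a normal $\kappa^+$-dense ideal on its successor?
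\end{question*}

Woodin forced a dense ideal on $\omega_1$ from an almost huge cardinal (see \cite{Foreman10}), and Eskew \cite{Eskew16} extended this to the successor of any regular cardinal. Eskew and Hayut \cite{EH} then obtained, from a huge cardinal, dense ideals on all successors of regular cardinals at once. To preserve a supercompact cardinal we need master conditions, and so we want a directed closed forcing. Our main theorem provides one.

\begin{reptheorem}{thm:main}
Let $\kappa$ be regular and uncountable, and let $\lambda>\kappa$ be almost huge. Then some $\kappa$-directed closed poset forces that $\lambda=\kappa^+=2^\kappa$ and that there is a normal $\kappa^+$-dense ideal on $\kappa^+$.
\end{reptheorem}

Together with Laver's preparation, this answers the question positively, with $\kappa$ fully supercompact. The forcing also iterates without any additional device. We can therefore add supercompact cardinals to the picture of Eskew and Hayut, starting from the same hypothesis.

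\begin{repcorollary}{cor:global}
Relative to a huge cardinal, it is consistent that $\GCH$ holds, there is a proper class of supercompact cardinals, and for every regular $\mu$ there is a normal $\mu^+$-dense ideal on $\mu^+$.
\end{repcorollary}

The restriction to regular $\mu$ is necessary \cite[Lemma~2]{Eskew20}. We then return to the Galvin property.

\begin{reptheorem}{thm:galvin}
Relative to a huge cardinal, it is consistent that $\GCH$ holds, there is a proper class of supercompact cardinals, and for every supercompact $\kappa$:
\begin{enumerate}
\item For every regular $\mu\geq\kappa$ there is a uniform $\kappa$-complete ultrafilter over $\mu^+$ which has the Galvin property and is not $(\mu,\mu^+)$-regular.
\item For every $n<\omega$ there is a uniform $\kappa$-complete ultrafilter $U$ over $\kappa^{+n}$ with $j_U(\kappa)<\kappa^{++}$.
\end{enumerate}
\end{reptheorem}

Thus UA cannot be dropped from the results of \cite{BG} and \cite[\S3.1]{BW}, and regularity cannot be dropped from the theorem quoted above. Under $\GCH$, clause (1) is optimal, since it fails for every singular $\mu$ (Remark~\ref{rem:singular}). To our knowledge, these are the first examples of uniform $\sigma$-complete ultrafilters over a successor cardinal $\mu^+$ with either of the two properties in (1).

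Let us describe what is new in the proof. From Woodin and Eskew we take the plan of using a collapse that does not remember how it was presented, so that a generic for its image under an almost huge embedding can be assembled after forcing with $\Col(\kappa,\kappa^+)$. From Shioya, and from the dual Shioya collapse of \cite{EH}, we take the idea of gluing small closed posets generically along projections. The difficulty with such gluing is that inverse limits can fail to exist, and in \cite{EH} a separate uniformization forcing restores enough of them. We instead glue trees in which the immediate successors of each node form a compact space, along maps that are continuous on these spaces. Compactness gives all the required inverse limits. Lemma~\ref{lem:bound} and Claim~\ref{cl:limit} show that this restricted class of trees is still rich enough to lift the embedding.

The sections are as follows.
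\begin{enumerate}
\item \S1 fixes notation and lists the facts that we quote.
\item \S2 introduces compact trees and the collapse $\PP(\kappa,\lambda)$.
\item \S3 constructs dense ideals, first at one successor cardinal and then at all successors of regular cardinals.
\item \S4 gives applications to ultrafilters and to Martin's Maximum, and ends with questions.
\end{enumerate}

\section{Preliminaries}

\subsection{Forcing}
Posets are preorders, and $q\leq p$ means that $q$ is stronger. We write $Q\res p$ for the cone below $p$ and $\BB(Q)$ for the Boolean completion. We regard $\Col(\kappa,\gamma)$ as the tree $\gamma^{<\kappa}$.

Let $\kappa$ be regular and uncountable. A poset \emph{has $\kappa$-infima} if every descending sequence of length less than $\kappa$ has a greatest lower bound. These bounds are also infima in the Boolean completion, and generic filters are closed under them. If a projection between such posets preserves $\kappa$-infima, then the associated quotient forcing is $\kappa$-closed.

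An order-preserving map $f\colon Q\to Q'$ is \emph{exact} if it maps $Q\res q$ onto $Q'\res f(q)$ for every $q$. Such a map sends generic filters to generic filters. If $Q'$ is separative, then $f(q)$ is the least element of $\BB(Q')$ that $q$ forces into the image filter.

\begin{fact}[McAloon; see {\cite[\S14]{Cummings}} and {\cite[\S2.1]{EH}}]\label{fact:mcaloon}
A $\kappa$-closed poset of cardinality $\gamma>\kappa$ which forces $|\gamma|=\kappa$ is forcing equivalent to $\Col(\kappa,\gamma)$.
\end{fact}

\begin{fact}[See {\cite{Grigorieff}}]\label{fact:iso}
If $c\subseteq C$ and $g\subseteq T$ are $V$-generic and $V[c]=V[g]$, then in $V$ there is an isomorphism from a cone of $\BB(C)$ onto a cone of $\BB(T)$ which carries $c$ to $g$.
\end{fact}

\begin{lemma}\label{lem:closeddense}
Suppose that $Q$ has $\kappa$-infima.
\begin{enumerate}
\item The intersection of fewer than $\kappa$ dense sets closed under $\kappa$-infima is dense.
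\item Let $A,B$ be dense sets of nonzero elements of a complete Boolean algebra, both closed under $\kappa$-infima. If $f\colon Q\to A$ is exact and preserves $\kappa$-infima, then $f^{-1}[B]$ is dense and closed under $\kappa$-infima.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), build a descending sequence of length less than $\kappa$ which visits each of the sets cofinally often, and take its infimum. For (2), given $q_n$, pick $b_n\in B$ below $f(q_n)$ and then $q_{n+1}\leq q_n$ with $f(q_{n+1})\leq b_n$. Then $f(\inf_n q_n)=\inf_n b_n\in B$. Closure is clear.
\end{proof}

\subsection{Ideals and ultrafilters}
Our ideals are proper and contain all bounded sets. An ideal $I$ on $\lambda$ is \emph{$\lambda$-dense} if $P(\lambda)/I$ has a dense subset of size $\lambda$. An ultrafilter is \emph{$(\mu,\lambda)$-regular} if it contains $\lambda$ sets any $\mu$ of which have empty intersection. An ultrafilter over $\lambda$ is \emph{weakly normal} if every regressive function is bounded below $\lambda$ on one of its members.

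A \emph{normal $V$-ultrafilter} over $\lambda$ is an ultrafilter on $P(\lambda)^V$ which contains the cobounded sets and is closed under diagonal intersections of sequences from $V$. Equivalently, it contains the cobounded sets and every regressive function in $V$ is constant on one of its members. Let $S^{\mu^+}_\mu=\{\alpha<\mu^+:\cf(\alpha)=\mu\}$. We will force the following principle.

\begin{definition}
For a regular uncountable $\mu$, $\DD(\mu)$ says that $\diamondsuit(S^{\mu^+}_\mu)$ holds and that $\Col(\mu,\mu^+)$ adds a normal $V$-ultrafilter over $\mu^+$ containing $S^{\mu^+}_\mu$.
\end{definition}

This principle implies $2^\mu=\mu^+$, and it is preserved by any forcing which adds no subsets of $\mu^+$. The next lemma is standard.

\begin{lemma}\label{lem:dense}
$\DD(\mu)$ implies that there is a normal $\mu^+$-dense ideal on $\mu^+$.
\end{lemma}
\begin{proof}
Let $\dot{\mathcal U}$ name the ultrafilter. For $p\in\Col(\mu,\mu^+)$ let $I_p=\{X:p\Vdash X\notin\dot{\mathcal U}\}$, and let $I=I_\emptyset$. These ideals are normal, and $I$ is $\mu^{++}$-saturated because the poset has size $\mu^+$.

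Let $X_p$ be the complement of a diagonal union of a maximal $I$-antichain inside $I_p\setminus I$. The complement of $X_p$ is in $I_p$, so $X_p\notin I$. By maximality, $X_p\cap Y\in I$ for all $Y\in I_p$. If $X\notin I$, some $p$ forces $X\in\dot{\mathcal U}$, and then $X_p\setminus X\in I$. So the sets $X_p$ are dense.
\end{proof}

\subsection{Almost huge cardinals}
A cardinal $\lambda$ is \emph{almost huge with target $\delta$} if there is $j\colon V\to M$ with critical point $\lambda$, $j(\lambda)=\delta$ and $M^{<\delta}\subseteq M$. Then $\delta$ is inaccessible and $V_\delta\subseteq M$. The property is preserved by forcing of size less than $\lambda$.

Without changing $j\res V_{\lambda+1}$, we may take $j$ to be the direct limit of the ultrapowers by the derived measures on $P_\lambda(\gamma)$ for $\gamma<\delta$ \cite[Thm.~24.11]{Kanamori}. Then every element of $M$ has the form $j(f)(j[\gamma])$ with $\gamma<\delta$, and hence
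\begin{equation}\label{eq:count}
|P(V_\delta)\cap M|=\delta.
\end{equation}

\begin{lemma}[Folklore]\label{lem:towers}
Let $\theta$ be huge and $B\subseteq\theta$. There is an unbounded set $A\subseteq\theta$ such that for all $\alpha<\beta$ in $A$, some embedding $j$ witnesses that $\alpha$ is almost huge with target $\beta$ and satisfies $j(B\cap\alpha)=B\cap\beta$.
\end{lemma}
\begin{proof}
Call such a pair $(\alpha,\beta)$ \emph{$B$-good}. Let $i\colon V\to N$ witness hugeness, and let $D$ be the derived normal measure on $\theta$. The sequence of measures on $P_\theta(\gamma)$, $\gamma<i(\theta)$, derived from $i$ belongs to $N$. It witnesses there that $(\theta,i(\theta))$ is $i(B)$-good. So $(\alpha,\theta)$ is $B$-good for $D$-almost all $\alpha$. For each such $\alpha$ the witnessing measures are in $N$, so $(\alpha,\beta)$ is $B$-good for $D$-almost all $\beta$. Take a diagonal intersection.
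\end{proof}

\section{The Compact Collapse}

Throughout this section $\kappa$ is regular and uncountable.

\subsection{Compact trees}
Our trees grow downwards, so the root $1$ is the weakest condition. We write $\Succ(t)$ for the set of immediate extensions of $t$. Levels may have any size.

\begin{definition}
A \emph{compact tree} is a rooted tree $T$ of height $\kappa$ with $\kappa$-infima, in which each $\Succ(t)$ has at least two elements and is equipped with a compact Hausdorff topology.

A \emph{morphism} $\pi\colon T'\to T$ is an order-preserving map which preserves $\kappa$-infima and, for every $t$, maps $\Succ(t)$ continuously onto $\Succ(\pi(t))$. We do not require $\pi(1)=1$.
\end{definition}

Compact trees are separative, and their cones are compact trees. An induction on height shows that a morphism is exact and preserves the height of a node relative to any node above it.

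Any nonempty set can be given a compact Hausdorff topology. For $\gamma\geq2$, let $T\otimes\gamma$ be the tree of pairs in $T\times\Col(\kappa,\gamma)$ whose coordinates have equal height. Its successor sets are $\Succ(t)\times\gamma$, with the product topology. This is a compact tree, it is dense in $T\times\Col(\kappa,\gamma)$, and its projection to $T$ is a morphism.

\begin{lemma}\label{lem:limit}
Let $I$ be a directed set of size less than $\kappa$, and let $\pi_{ba}\colon T_b\to T_a$, for $a\leq b$ in $I$, be a commuting system of morphisms. Let $L$ be the set of \emph{threads}, that is, of $y\in\prod_a T_a$ with $\pi_{ba}(y_b)=y_a$ for $a\leq b$, ordered coordinatewise.
\begin{enumerate}
\item $L$ is a compact tree and the coordinate maps $L\to T_a$ are morphisms. The $a$-th coordinate of its root is $\inf_{b\geq a}\pi_{ba}(1)$.
\item If $\psi_a\colon T\to T_a$ are morphisms commuting with the $\pi_{ba}$, then the induced map $T\to L$ is a morphism.
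\end{enumerate}
\end{lemma}
\begin{proof}
The nodes $\pi_{ba}(1)$, $b\geq a$, form a chain. Call its infimum $r_a$. Since morphisms preserve infima, $r$ is a thread, and clearly every thread lies below it. If $y$ is a thread, the height of $y_a$ relative to $r_a$ does not depend on $a$, and truncating all coordinates at a common relative height gives a thread. So $L$ is a tree, and infima are computed coordinatewise.

The set $\Succ(y)$ is the inverse limit of the compact Hausdorff spaces $\Succ(y_a)$ under continuous surjections. It is therefore compact Hausdorff and projects onto each of them. This proves (1).

For (2), let $t\in T$ have image $y$. The induced map $\Succ(t)\to\Succ(y)$ is continuous. Its range projects onto every $\Succ(y_a)$, so it is dense, because $I$ is directed. The range is also compact, so the map is onto.
\end{proof}

Both parts fail without the topology. For instance, if $\kappa>\omega_1$, the posets $\Col(\kappa,A_\alpha)$, where $A_\alpha$ runs over the levels of a normal Aronszajn tree, have no nontrivial threads.

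\begin{definition}
A \emph{pointed tree} is a pair $(T,g)$, where $T$ is a compact tree of $V$ and $g$ is a $V$-generic branch through $T$. We write $(T,g)\preceq(T',g')$ if for some $s\in g'$ there is a morphism $T'\res s\to T$ in $V$ which maps the part of $g'$ below $s$ into $g$.
\end{definition}

The relation $\preceq$ is transitive. The next lemma gives upper bounds for systems which are too large for Lemma~\ref{lem:limit}. The point is that a morphism has to be continuous only in the current step. It may depend arbitrarily on earlier steps, and we use those to decide which tree of the system to follow.

\begin{lemma}\label{lem:bound}
Let $\Sigma$ be a poset with a largest element and $\kappa$-infima. Let $T_x$, $x\in\Sigma$, be compact trees, with commuting morphisms $\pi_{yx}\colon T_y\to T_x$ for $y\leq x$, where $\pi_{xx}$ is the identity. Suppose that for every $x$,
\begin{equation}\label{eq:root}
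\text{the map } y\mapsto\pi_{yx}(1) \text{ preserves $\kappa$-infima and has dense range in } T_x.
\end{equation}
Then there are:
\begin{enumerate}
\item a compact tree $T$ of size at most $(\sum_x|T_x|)^{<\kappa}$;
\item a dense set $T^\circ\subseteq T$ containing the root and closed under $\kappa$-infima, and a projection $u\mapsto x_u$ from $T^\circ$ to $\Sigma$ which preserves $\kappa$-infima and the largest element;
\item for each $u\in T^\circ$, a morphism $\psi_u\colon T\res u\to T_{x_u}$ with $\psi_u(v)=\pi_{x_vx_u}(1)$ for all $v\leq u$ in $T^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ consist of a symbol $*$ and all pairs $(y,t)$ such that $y\in\Sigma$ and $t$ is an immediate extension of the root of $T_y$. Give $Z$ a compact Hausdorff topology. We build $T$ level by level, and give each node $v$ a label $(x_v,s_v)$ with $s_v\in T_{x_v}$. The root has label $(1,1)$.

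The immediate extensions of $v$ form the space $\Succ(s_v)\times Z$. Suppose that $z=(y,t)$, $y\leq x_v$ and $\pi_{yx_v}(t)=s$. Then the extension $(s,z)$ gets the label $(y,t)$, and we call this step a \emph{switch}. Note that in this case $\pi_{yx_v}(1)=s_v$. In all other cases $(s,z)$ gets the label $(x_v,s)$.

Every branch of limit length less than $\kappa$ gets a unique limit node $v$. If there are only boundedly many switches along it, then $x_w$ is eventually equal to some $x$, and $v$ gets the label $(x,\inf_w s_w)$, with the infimum taken over a tail. Otherwise $v$ gets the label $(\inf_w x_w,1)$. Let $T^\circ$ consist of the root and the limit nodes of this second kind. It is closed under $\kappa$-infima, and $u\mapsto x_u$ preserves them.

For any node $w$ and $v\leq w$, put $\psi_w(v)=\pi_{x_vx_w}(s_v)$. We check that $\psi_w$ is a morphism. It sends the extension $(s,z)$ of $v$ to $\pi_{x_vx_w}(s)$, whether or not the step is a switch. This is a continuous surjection onto $\Succ(\psi_w(v))$. At a limit node of the first kind, $\psi_w$ preserves the infimum because $\pi_{xx_w}$ does. At a node of the second kind, observe that if $v'$ is followed by a switch to $(y,t)$, then $\psi_w(v')=\pi_{yx_w}(1)$. So the infimum is preserved by \eqref{eq:root}. This gives (3).

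Finally, let $v$ have label $(x,s)$, and let $y\leq x$ satisfy $\pi_{yx}(1)\leq s$. Such a $y$ exists by \eqref{eq:root}, and if $v\in T^\circ$ then every $y\leq x$ qualifies. Using $*$, extend $v$ to a node with label $(x,\pi_{yx}(1))$, and then switch to some $(y,t)$. After $\omega$ further moves of this kind we reach $u\leq v$ in $T^\circ$ with $x_u\leq y$. So $T^\circ$ is dense and $u\mapsto x_u$ is a projection.
\end{proof}

\begin{remark}\label{rem:bound}
Let $\Gamma\subseteq\Sigma$ be generic. By \eqref{eq:root} and exactness, for $x\in\Gamma$ the nodes $\pi_{yx}(1)$ with $y\in\Gamma\res x$ generate a $V$-generic branch $g_x$ of $T_x$. The quotient $Q=\{u\in T^\circ:x_u\in\Gamma\}$ is $\kappa$-closed in $V[\Gamma]$. Forcing with it over $V[\Gamma]$ produces a model $V[g]$, where $g$ is a $V$-generic branch of $T$. By (3), $(T_x,g_x)\preceq(T,g)$ for every $x\in\Gamma$.
\end{remark}

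\subsection{The forcing}
Let $\lambda>\kappa$ be inaccessible.

\begin{definition}
A condition in $\PP(\kappa,\lambda)$ is a pair $p=(T_p,\tau_p)\in V_\lambda$ such that:
\begin{enumerate}
\item $T_p$ is a compact tree, and $\tau_p$ is a $T_p$-name for a function from a fixed ordinal $\ell_p<\lambda$ to $2$.
\item Any two incomparable nodes of $T_p$ decide some value of $\tau_p$ differently.
\end{enumerate}
We let $q\leq p$ if there is a morphism $\pi\colon T_q\to T_p$ such that $T_q$ forces that $\tau_q$ extends the interpretation of $\tau_p$ by the $\pi$-image of the generic branch. A largest element is added formally.
\end{definition}

For $s\in T_p$, let $p\res s=(T_p\res s,\tau_p)$. Then $p\res s\leq p$. If $T\in V_\lambda$ is a compact tree and $\sigma$ names a function from some $\ell<\lambda$ to $2$, let $T[\sigma]$ be the condition $(T,\sigma^\frown\chi)$. Here $\chi$ names the characteristic function of the generic branch along an enumeration of $T$. For example, $(T_p\otimes\gamma)[\tau_p]\leq p$ for all $2\leq\gamma<\lambda$.

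\begin{lemma}\label{lem:directed}
The morphism witnessing $q\leq p$ is unique. We denote it by $\pi_{qp}$. Every directed subset of $\PP(\kappa,\lambda)$ of size less than $\kappa$ has a greatest lower bound, whose tree is the tree of threads. In particular, $\PP(\kappa,\lambda)$ is $\kappa$-directed closed.
\end{lemma}
\begin{proof}
Suppose that two witnesses $\pi,\pi'$ differ. By exactness and separativity there is $t$ such that $\pi(t)$ and $\pi'(t)$ are incomparable. Then $t$ forces contradictory values for $\tau_q$.

By uniqueness, a directed set of conditions gives a commuting system of morphisms. Let $L$ be its tree of threads, and let $\tau$ name the union of the interpretations of the names $\tau_p$. Incomparable threads are incomparable in some coordinate, so $(L,\tau)$ is a condition. It is a lower bound by Lemma~\ref{lem:limit}(1), and the greatest one by Lemma~\ref{lem:limit}(2).
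\end{proof}

It follows that every cone of $\PP(\kappa,\lambda)$ satisfies the hypotheses of Lemma~\ref{lem:bound}. If $G$ is generic and $p\in G$, then $g_p=\{s:p\res s\in G\}$ is a $V$-generic branch of $T_p$, and the functions $\tau_p^{g_p}$, $p\in G$, are compatible. For $p,q\in G$ we write
\[p\tle q\iff q\res s\leq p\text{ for some }s\in g_q.\]
This relation is transitive, and it implies $(T_p,g_p)\preceq(T_q,g_q)$.

\begin{lemma}\label{lem:capture}
Let $G\subseteq\PP(\kappa,\lambda)$ be generic. In $V[G]$:
\begin{enumerate}
\item Every $\kappa$-sequence of elements of $V$ belongs to $V[g_q]$ for some $q\in G$.
\item Any $\kappa$ members of $G$ have a $\tle$-upper bound in $G$.
\item $\lambda=\kappa^+=2^\kappa$.
\item $\diamondsuit(S)$ holds for every $S\subseteq\kappa$ which is stationary in $V$. In particular, $2^{<\kappa}=\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be a condition, and let $E_\beta$, $\beta<\kappa$, be dense open sets. As $\lambda$ is inaccessible, there is a set $\Sigma$ of fewer than $\lambda$ conditions below $p$ such that $p\in\Sigma$, $\Sigma$ is closed under $\kappa$-infima and under the operations $x\mapsto x\res s$, and each $E_\beta\cap\Sigma$ is dense in $\Sigma$.

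Apply Lemma~\ref{lem:bound} to $\Sigma$, obtaining $T$, which we may take in $V_\lambda$. Let $\sigma$ be a $T$-name for the union of the functions $\tau_x^{g_x}$, for $x$ in the induced generic filter on $\Sigma$, padded with zeros to length $\sup_{x\in\Sigma}\ell_x$. Put $q=T[\sigma]$. For $u\in T^\circ$, the morphism $\psi_u$ witnesses $q\res u\leq x_u$. Hence $q\leq p$, and for each $\beta$ the set $\{u:q\res u\in E_\beta\}$ is dense in $T$.

By genericity, there is $q\in G$ such that for every $\beta$ some $u\in g_q$ has $q\res u\in E_\beta$. For (1), let $E_\beta$ consist of the conditions deciding the $\beta$-th term of the sequence. For (2), require in addition that they lie below the condition so decided.

By (1), $\lambda$ stays regular and $2^\kappa\leq\lambda$. The conditions $(T_p\otimes\gamma)[\tau_p]$ show that each $\gamma<\lambda$ is collapsed to $\kappa$. This gives (3).

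For (4), take $q\in G$ of the form $(T_p\otimes2)[\tau_p]$. Sending $r\leq q$ to the second coordinate of $\pi_{rq}(1)$ is a projection to $2^{<\kappa}$ which preserves $\kappa$-infima. So $V[G]$ is a $\kappa$-closed extension of an extension by a Cohen subset of $\kappa$. The Cohen set adds $\diamondsuit(S)$, and $\kappa$-closed forcing preserves it.
\end{proof}

\section{Dense Ideals}

\subsection{One successor cardinal}

\begin{theorem}\label{thm:main}
Let $\kappa$ be regular and uncountable, and let $\lambda>\kappa$ be almost huge with target $\delta$. Then $\PP(\kappa,\lambda)*\dot{\PP}(\lambda,\delta)$ is $\kappa$-directed closed and forces $\lambda=\kappa^+=2^\kappa$, $\delta=\kappa^{++}$ and $\DD(\kappa)$. In particular, it forces that there is a normal $\kappa^+$-dense ideal on $\kappa^+$.
\end{theorem}
\begin{proof}
Let $G\subseteq\PP(\kappa,\lambda)$ be generic over $V$, let $H\subseteq\RR=\PP(\lambda,\delta)^{V[G]}$ be generic over $V[G]$, and put $W=V[G][H]$. Directed closure, the cardinal arithmetic and $\diamondsuit(S^\lambda_\kappa)$ follow from Lemmas~\ref{lem:directed} and~\ref{lem:capture}. Let $h\subseteq\Col(\kappa,\lambda)$ be generic over $W$. We must find in $W[h]$ a normal $W$-ultrafilter over $\lambda$ containing $S^\lambda_\kappa$.

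We work in $W[h]$, where $\delta=\kappa^+$. For $r\in H$, let $S_r$ denote its tree, which is a compact tree of height $\lambda$ in $V[G]$. Let $b_r$ be its generic branch, and put
\[N_r=V[G][h][b_r].\]
If $r\tle r'$, then $N_r\subseteq N_{r'}$. Apply Lemma~\ref{lem:capture} to $\RR$, and recall that $h$ is generic for a poset of size $\lambda$. We obtain:
\begin{equation}\label{eq:capture}
\begin{gathered}
\text{every $\kappa$-sequence of elements of $V$ lies in some $N_r$, and}\\
\text{any $\kappa$ members of $H$ have a $\tle$-upper bound in $H$.}
\end{gathered}
\end{equation}

Say that a pointed tree $(T,g)$ \emph{represents} $r$ if $T\in V_\delta$ and $V[g]=N_r$. Here $T$ has height $\kappa$ and is a compact tree of $V$. We will build a $\preceq$-increasing $\delta$-sequence of such trees. The first claim handles successor steps and the second handles limits.

\begin{claim}\label{cl:realize}
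Let $N$ be $V[G]$ or one of the models $N_r$, and let $T\in V_\delta$ be a compact tree. Let $Q\in N$ be a $\kappa$-closed poset of size less than $\delta$ whose generic extensions of $N$ have the form $V[g]$, for an induced $V$-generic branch $g$ of $T$. Then for every $r^*\in H$ there are in $W[h]$ such a branch $g$, a condition $r'\in H$ with $r^*\tle r'$, and a pointed tree $(T',g')\succeq(T,g)$ representing $r'$.
\end{claim}
\begin{claimproof}
If $N=N_r$, we may assume $r^*\leq r$. By density there is $r'\leq r^*$ in $H$ whose tree has the form $S\otimes\gamma$, where in $V[G]$ we have $\gamma^{<\lambda}=\gamma$, and $\gamma$ exceeds $|S|$ and $|Q|^N$. In particular $\gamma$ is a cardinal above $\kappa$ in $N$.

If $N=V[G]$, then $N_{r'}$ is an extension of $N$ by $\Col(\kappa,\lambda)\times S_{r'}$. If $N=N_r$, it is an extension by $\{t\in S_{r'}:\pi_{r'r}(t)\in b_r\}$. In both cases the poset is $\kappa$-closed in $N$, has size $\gamma$, and forces $|\gamma|=\kappa$. By Fact~\ref{fact:mcaloon} it is equivalent to $Q\times\Col(\kappa,\gamma)$. So $N_{r'}=V[g][k]$, where $g$ comes from a $Q$-generic filter and $k$ is $\Col(\kappa,\gamma)$-generic over $V[g]$. Let $T'=T\otimes\gamma$, and let $g'$ be the branch given by $g$ and $k$.
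\end{claimproof}

\begin{claim}\label{cl:limit}
Let $\theta\leq\kappa$ be a limit ordinal. Suppose that $\la(T_\alpha,g_\alpha):\alpha<\theta\ra$ is $\preceq$-increasing, $\la r_\alpha:\alpha<\theta\ra$ is $\tle$-increasing, and $(T_\alpha,g_\alpha)$ represents $r_\alpha$. Then for every $r^*\in H$, the first sequence has a $\preceq$-upper bound which represents some $r'$ with $r^*\tle r'$.
\end{claim}
\begin{claimproof}
We first describe the models $N_r$ as extensions of $V$. By Fact~\ref{fact:mcaloon}, $\PP(\kappa,\lambda)\times\Col(\kappa,\lambda)$ is equivalent to $\LL=\Col(\kappa,\lambda)$. So $V[G][h]=V[e]$ for an $\LL$-generic $e$, and $G$ and $\RR$ have $\LL$-names. For an $\LL$-name $\dot r$ for a condition in $\RR$, let
\[C(\dot r)=\LL*\dot S_{\dot r},\]
with equivalent conditions identified. This is a separative poset of size less than $\delta$ with $\kappa$-infima. If $\dot r^e=r\in H$, then $e*b_r$ is generic for $C(\dot r)$ and generates $N_r$.

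Say that $x=(u,\dot s)\in C(\dot r)$ \emph{reaches} $\dot r'$ if $u\Vdash\dot r\res\dot s\leq\dot r'$. In that case, applying the witnessing morphism to second coordinates gives a map $C(\dot r)\res x\to C(\dot r')$. It is exact, preserves $\kappa$-infima, and leaves first coordinates unchanged. Maps of this kind commute, since the witnessing morphisms are unique.

For $\alpha<\beta<\theta$ choose the following elements of $V$:
\begin{itemize}
\item a name $\dot r_\alpha$ for $r_\alpha$, with associated poset $C_\alpha=C(\dot r_\alpha)$;
\item an isomorphism $\varphi_\alpha$ between cones of $\BB(C_\alpha)$ and $\BB(T_\alpha)$ carrying $e*b_{r_\alpha}$ to $g_\alpha$ (Fact~\ref{fact:iso});
\item a morphism $\pi_{\beta\alpha}$ witnessing $(T_\alpha,g_\alpha)\preceq(T_\beta,g_\beta)$.
\end{itemize}
By \eqref{eq:capture}, there is a $\tle$-upper bound $r$ of the $r_\alpha$ such that the whole sequence of these data, including the trees $T_\alpha$, is in $N_r$. Fix a name $\dot r$ for $r$, and let $C=C(\dot r)$ and $c=e*b_r$. Fix $C$-names for the data, and a condition $x_0\in c$ forcing the following true statements, for all $\alpha<\beta<\theta$:
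\begin{itemize}
\item some member of the generic filter reaches $\dot r_\beta$, and so induces a generic filter $c_\beta$ on $C_\beta$, and some member of $c_\beta$ reaches $\dot r_\alpha$;
\item $\varphi_\alpha$ carries $c_\alpha$ to a branch $g_\alpha$ of the compact tree $T_\alpha\in V_\delta$;
\item $\pi_{\beta\alpha}$ witnesses $(T_\alpha,g_\alpha)\preceq(T_\beta,g_\beta)$.
\end{itemize}

A \emph{state} is a pair $(x,\eta)\in V$ with $x\leq x_0$, $0<\eta\leq\theta$ and $\eta<\kappa$, such that:
\begin{enumerate}
\item[(a)] $x$ decides all the data with indices below $\eta$. We use the same letters for the decided values.
\item[(b)] For $\beta<\eta$, $x$ reaches $\dot r_\beta$, by a map $\rho_\beta$. For $\alpha<\beta<\eta$, $\rho_\beta(x)$ reaches $\dot r_\alpha$, by a map $\rho_{\beta\alpha}$.
\item[(c)] For $\beta<\eta$, the Boolean value $t_\beta(x)=\varphi_\beta(\rho_\beta(x))$ is a node of $T_\beta$.
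\end{enumerate}
Given (a) and (b), exactness of $\rho_\beta$ shows that $t_\beta(x)$ is defined and lies below the root of the domain of each $\pi_{\beta\alpha}$.

Order the states by $(x',\eta')\leq(x,\eta)$ if $x'\leq x$ and $\eta'\geq\eta$. For fixed $\eta$, the $x$ satisfying (a) and (b) form a dense open set below $x_0$. By Lemma~\ref{lem:closeddense}, those which also satisfy (c) are dense and closed under $\kappa$-infima. It follows that the states have $\kappa$-infima, and that $(x,\eta)\mapsto x$ is a dense embedding into $C\res x_0$. Let $\Sigma$ be the cone below some state whose first coordinate is in $c$. Then $\Gamma=\{(x,\eta)\in\Sigma:x\in c\}$ is generic, and $V[\Gamma]=N_r$.

Fix a state $(x,\eta)$ and $\alpha<\beta<\eta$. Since $\rho_\beta$ is exact, $\rho_\beta(x)$ forces in $C_\beta$ that $\pi_{\beta\alpha}\circ\varphi_\beta$ and $\varphi_\alpha\circ\rho_{\beta\alpha}$ carry the generic filter to the same branch of $T_\alpha$. The value of an exact map at a condition is the least Boolean value which that condition forces into the image filter. Hence
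\begin{equation}\label{eq:commute}
\pi_{\beta\alpha}(\varphi_\beta(z))=\varphi_\alpha(\rho_{\beta\alpha}(z))
\quad\text{if } z\in C_\beta\res\rho_\beta(x)\text{ and }\varphi_\beta(z)\in T_\beta.
\end{equation}
For the same reason, the $\pi_{\beta\alpha}$ commute on the cones $T_\beta\res t_\beta(x)$. By \eqref{eq:commute}, $\la t_\beta(x):\beta<\eta\ra$ is a thread. Let $T_{(x,\eta)}$ be the tree of threads through these cones. For $(x',\eta')\leq(x,\eta)$, restriction of threads is a morphism $T_{(x',\eta')}\to T_{(x,\eta)}$, by Lemma~\ref{lem:limit}. It sends the root to $\la t_\beta(x'):\beta<\eta\ra$.

We verify \eqref{eq:root} for this system. Infima are preserved, since the $\rho_\beta$ and $\varphi_\beta$ preserve them. For density, let $y\in T_{(x,\eta)}$. By Lemma~\ref{lem:closeddense}, applied to the coordinate maps, we can extend $y$ so that $z_\beta=\varphi_\beta^{-1}(y_\beta)$ belongs to $C_\beta$ for every $\beta<\eta$. Then $z_\beta\leq\rho_\beta(x)$, and $\rho_{\beta\alpha}(z_\beta)=z_\alpha$ by \eqref{eq:commute}. So $z_\beta=(u',\dot s_\beta)$ for a single $u'\in\LL$.

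Write $x=(u,\dot s)$. The condition $u'$ forces that $\la\dot s_\beta:\beta<\eta\ra$ is a thread below the image of $\dot s$. This thread and the relevant $\eta$-sequence of conditions of $\RR$ are forced to lie in $V[\dot G]$, because $\eta<\kappa$. We can therefore apply Lemma~\ref{lem:limit}(2) there, to trees of height $\lambda$. By exactness, there is a name $\dot s'$ such that $u'$ forces that $\dot s'\leq\dot s$ and that $\dot s'$ is mapped to $\dot s_\beta$ for all $\beta<\eta$. Put $x'=(u',\dot s')$. Then $\rho_\beta(x')=z_\beta$, so $(x',\eta)$ is a state with $t_\beta(x')=y_\beta$ for all $\beta<\eta$. This proves \eqref{eq:root}.

Now apply Lemma~\ref{lem:bound} to $\Sigma$. The resulting tree has size less than $\delta$, so we may take it in $V_\delta$. Apply Claim~\ref{cl:realize} to $N_r=V[\Gamma]$ and the quotient from Remark~\ref{rem:bound}. We get a pointed tree, representing some $r'$ with $r^*\tle r'$, which lies above $(T_{(x,\eta)},g_{(x,\eta)})$ for every $(x,\eta)\in\Gamma$. For each $\alpha<\theta$ there is such a state with $\eta>\alpha$, and the $\alpha$-th coordinate map shows that $(T_\alpha,g_\alpha)\preceq(T_{(x,\eta)},g_{(x,\eta)})$.
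\end{claimproof}

Fix an almost huge embedding $j\colon V\to M$ with critical point $\lambda$ and target $\delta$ which satisfies \eqref{eq:count}. Since $V_\delta\subseteq M$, we have $j(\PP(\kappa,\lambda))=\PP(\kappa,\delta)^V$. Also, $j$ fixes $G$ pointwise.

\begin{claim}\label{cl:lift}
In $W[h]$ there is an $M$-generic filter $G^*\subseteq\PP(\kappa,\delta)^V$ containing $G$ such that $M[G^*]$ is closed under $\kappa$-sequences.
\end{claim}
\begin{claimproof}
Let $\la E_\alpha:\alpha<\delta\ra$ list the dense subsets of $\PP(\kappa,\delta)^V$ in $M$, and list $H$ in order type $\delta$. We construct $(T_\alpha,g_\alpha)$, $r_\alpha$ and $X_\alpha$, for $\alpha<\delta$, such that:
\begin{itemize}
\item the pointed trees are $\preceq$-increasing, the $r_\alpha\in H$ are $\tle$-increasing, and $(T_\alpha,g_\alpha)$ represents $r_\alpha$;
\item the $\alpha$-th member of $H$ is $\tle r_\alpha$;
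\item $X_\alpha\in V[g_\alpha]$ is a binary sequence of length less than $\delta$, and the $X_\alpha$ increase under end-extension.
\end{itemize}
The requirements on $r_\alpha$ are met by choosing $r^*$ large enough in the two previous claims.

To start, let $X_0=\bigcup_{p\in G}\tau_p^{g_p}$. Apply Lemma~\ref{lem:bound} to the cone below a nontrivial member of $G$, and then Remark~\ref{rem:bound} and Claim~\ref{cl:realize} with $N=V[G]$. This gives $(T_0,g_0)$ with $(T_p,g_p)\preceq(T_0,g_0)$ for all $p\in G$.

At a limit $\alpha$, let $X_\alpha=\bigcup_{\beta<\alpha}X_\beta$. By \eqref{eq:capture} we can take $r^*$ with $X_\alpha\in N_{r^*}$. Apply Claim~\ref{cl:limit} to a cofinal subsequence of length at most $\kappa$.

At stage $\alpha+1$, choose a $T_\alpha$-name $\sigma$ for $X_\alpha$ whose length is decided by the root. Put $p_\alpha=T_\alpha[\sigma]\in\PP(\kappa,\delta)^V$. The set
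\[\{\pi_{qp_\alpha}(1):q\leq p_\alpha,\ q\in E_\alpha\}\]
is in $V$ and is dense in $T_\alpha$. So there is $q_\alpha\leq p_\alpha$ in $E_\alpha$ with $\pi_{q_\alpha p_\alpha}(1)\in g_\alpha$. Apply Claim~\ref{cl:realize} with $N=V[g_\alpha]$, the tree $T_{q_\alpha}$, and the $\kappa$-closed quotient $\{t:\pi_{q_\alpha p_\alpha}(t)\in g_\alpha\}$. We get a branch $g$ with
\[(T_\alpha,g_\alpha)\preceq(T_{q_\alpha},g)\preceq(T_{\alpha+1},g_{\alpha+1}).\]
Let $X_{\alpha+1}=\tau_{q_\alpha}^{g}$. It extends $\tau_{p_\alpha}^{g_\alpha}$, which properly extends $X_\alpha$.

Put $X=\bigcup_{\alpha<\delta}X_\alpha$. Let $G^*$ consist of the conditions $p$ for which there are $\alpha<\delta$ and a $V$-generic branch $g$ of $T_p$ with
\[(T_p,g)\preceq(T_\alpha,g_\alpha)\quad\text{and}\quad\tau_p^g\subseteq X.\]
This set is upward closed. It contains $G$, each $q_\alpha$, and each $p_\alpha\res s$ with $s\in g_\alpha$.

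Suppose that $p\in G^*$, as witnessed by $g$. For all large $\alpha$ we have $(T_p,g)\preceq(T_\alpha,g_\alpha)$, by some morphism $\pi$, and $\tau_p^g\subseteq X_\alpha$. So $\tau_{p_\alpha}^{g_\alpha}$ extends the interpretation of $\tau_p$ by the $\pi$-image of $g_\alpha$. Some $s\in g_\alpha$ in the domain of $\pi$ forces this, and then $p_\alpha\res s\leq p$. Hence any two members of $G^*$ have a common extension in $G^*$, and $G^*$ is an $M$-generic filter.

Finally, $g_\alpha=\{s:p_\alpha\res s\in G^*\}$ belongs to $M[G^*]$. By \eqref{eq:capture}, any $\kappa$-sequence of ordinals lies in some $V[g_\alpha]$. It has a $T_\alpha$-name which is a subset of $M$ of size less than $\delta$, and this name belongs to $M$. So the sequence is in $M[G^*]$.
\end{claimproof}

Lift $j$ to $j\colon V[G]\to M[G^*]$. We keep the $\tle$-increasing, $\tle$-cofinal sequence $\la r_\alpha:\alpha<\delta\ra$ from the last proof. The set $j[b_{r_\alpha}]$ is a chain of size $\kappa$, so it belongs to $M[G^*]$. It has an infimum $m_\alpha$ in $j(S_{r_\alpha})$, which is a compact tree of height $\delta$ in $M[G^*]$. Morphisms preserve infima. So the conditions $j(r_\alpha)\res m_\alpha$ descend in $j(\RR)$, and the morphisms between them send roots to roots.

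We choose $n_\alpha\leq m_\alpha$ such that:
\begin{itemize}
\item the conditions $w_\alpha=j(r_\alpha)\res n_\alpha$ descend;
\item $n_\alpha$ decides $j(\sigma)(\lambda)$ for every nice $S_{r_\alpha}$-name $\sigma\in V[G]$ for a function from $\lambda$ to $\lambda$.
\end{itemize}
At stage $\alpha>0$, all the earlier choices form a sequence in $M[G^*]$. The root of the tree of $\inf_{\beta<\alpha}w_\beta$ is a thread $y$ through the cones $j(S_{r_\beta})\res m_\beta$, with $y_\beta\leq n_\beta$. By Lemma~\ref{lem:limit}(2) in $M[G^*]$, the cone $j(S_{r_\alpha})\res m_\alpha$ maps onto the tree of all such threads. Take a node mapped to $y$. There are fewer than $\delta$ names $\sigma$ to consider, so we can extend this node to the required $n_\alpha$. Stage $0$ needs only this last step.

For every $r\in H$, some $w_\alpha$ lies below $j(r)$, since $r\tle r_\alpha$ for some $\alpha$. Let $\dot f\in V[G]$ be an $\RR$-name for a function from $\lambda$ to $\lambda$. By Lemma~\ref{lem:capture}, some member of $H$ forces that $\dot f$ is the interpretation of a nice $S_{r_\alpha}$-name, for some $\alpha$. Hence some $w_\beta$ decides $j(\dot f)(\lambda)$. Define
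\[\mathcal U=\{\dot Y^H:\dot Y\text{ names a subset of $\lambda$, and some }w_\alpha\Vdash\lambda\in j(\dot Y)\}.\]
The first observation shows that membership does not depend on the choice of name, and that $\mathcal U$ is a filter containing the cobounded sets. The second shows that $\mathcal U$ is an ultrafilter on $P(\lambda)^W$, and that every regressive function in $W$ is constant on a member of $\mathcal U$. Since $\lambda$ has cofinality $\kappa$ in $M[G^*]$, we have $S^\lambda_\kappa\in\mathcal U$. So $\DD(\kappa)$ holds in $W$, and Lemma~\ref{lem:dense} gives the ideal.
\end{proof}

\begin{corollary}
If $\kappa$ is supercompact and there is an almost huge cardinal above $\kappa$, then in a forcing extension $\kappa$ is supercompact and there is a normal $\kappa^+$-dense ideal on $\kappa^+$.
\end{corollary}
\begin{proof}
Make the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing \cite{Laver78}. The preparation has size $\kappa$, so it preserves the almost huge cardinal. Now apply Theorem~\ref{thm:main}.
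\end{proof}

\subsection{All successors of regular cardinals}
In Theorem~\ref{thm:main} the upper collapse has the same form as the lower one. So each step of an iteration can play both roles.

\begin{theorem}\label{thm:global}
Let $\theta$ be huge. There is a forcing extension $V[G]$ in which $\theta$ is inaccessible and $V[G]_\theta$ satisfies the following: $\GCH$ holds, there is a proper class of supercompact cardinals, and $\DD(\mu)$ holds for every regular uncountable $\mu$.
\end{theorem}
\begin{proof}
Let $A$ be given by Lemma~\ref{lem:towers} for $B=\emptyset$, and let $A'$ be given by the same lemma for $B=A$. The proof of the lemma produces measure one sets, so we may assume $A'\subseteq A$. Let $\la\lambda_i:i<\theta\ra$ enumerate the members of $A$ which are not limit points of $A$. Put $\nu_0=\omega_1$, and $\nu_i=\sup_{k<i}\lambda_k$ for $0<i\leq\theta$.

Define an iteration $\la\PP_i:i\leq\theta\ra$ as follows. At stage $i$, force with $\PP(\mu_i,\lambda_i)$, where $\mu_i$ is the least regular cardinal $\geq\nu_i$ in $V^{\PP_i}$. At a limit $i$, take the direct limit if $\nu_i$ is inaccessible, and the inverse limit otherwise. Then $|\PP_i|<\lambda_i$ and $\mu_{i+1}=\lambda_i$. By Lemma~\ref{lem:directed} and the usual factorization of Easton iterations \cite[\S7]{Cummings}, the part of the iteration from stage $i$ on is $\mu_i$-directed closed in $V^{\PP_i}$.

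Let $G\subseteq\PP_\theta$ be generic. The uncountable cardinals below $\theta$ in $V[G]$ are the $\mu_i$ and the singular $\nu_i$. By Lemma~\ref{lem:capture}, $\GCH$ holds below $\theta$. Since $\PP_\theta$ is $\theta$-c.c., $\theta$ remains inaccessible. In $V[G_i]$, the cardinal $\lambda_i$ is still almost huge with target $\lambda_{i+1}$. By Theorem~\ref{thm:main}, stages $i$ and $i+1$ force $\DD(\mu_i)$. The remaining stages add no subsets of $\lambda_i=\mu_i^+$, so $\DD(\mu_i)$ holds in $V[G]$.

It remains to show that each $\kappa\in A'$ is $\gamma$-supercompact in $V[G]$ for all $\kappa\leq\gamma<\theta$. Take $\beta\in A'$ above $\gamma$, and an almost huge embedding $j\colon V\to M$ with critical point $\kappa$, target $\beta$ and $j(A\cap\kappa)=A\cap\beta$. Then $\kappa$ and $\beta$ are limit points of $A$, and $j(\PP_\kappa)=\PP_\beta$. So $j$ lifts to $j\colon V[G_\kappa]\to M[G_\beta]$. As $\PP_\beta$ is $\beta$-c.c., the target model is closed under sequences of length less than $\beta$ in $V[G_\beta]$.

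Choose $i$ with $\kappa<i<\beta$ such that $V[G_i]$ contains all subsets of $P_\kappa(\gamma)$, and all functions from $P_\kappa(\gamma)$ to $\gamma$, that are in $V[G]$. The quotient $Q=\PP_i/G_\kappa$ is $\kappa$-directed closed and has size less than $\beta$. So the pointwise image under $j$ of its generic filter is in $M[G_\beta]$ and has a lower bound in $j(Q)$. Forcing below this bound lifts $j$ to $V[G_i]$, and $j[\gamma]$ then defines a normal fine measure on $P_\kappa(\gamma)$ over $V[G_i]$. This forcing is $\beta$-closed in $V[G_\beta]$, and the measure is a subset of a set of size less than $\beta$. Hence the measure is already in $V[G_\beta]$. By the choice of $i$, it is a normal fine measure in $V[G]$.
\end{proof}

\begin{corollary}\label{cor:global}
Relative to a huge cardinal, it is consistent that $\GCH$ holds, there is a proper class of supercompact cardinals, and for every regular $\mu$ there is a normal $\mu^+$-dense ideal on $\mu^+$.
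\end{corollary}
\begin{proof}
In the model of Theorem~\ref{thm:global}, Lemma~\ref{lem:dense} gives the ideals for all uncountable regular $\mu$. Force with $\Col(\omega,\omega_1)$. This preserves $\GCH$ and the supercompact cardinals, and the successors of regular cardinals in the extension are exactly the cardinals $\mu^+$ just considered. The forcing has size less than $\mu^+$. So the ideal on $\mu^+$ generates a normal ideal, and every positive set of the extension contains a positive set of the ground model. Density is therefore preserved.
\end{proof}

\section{Some Applications}

\subsection{The Galvin property}
We now pass from the generic ultrafilter to actual ones. The construction with $\diamondsuit$ below is a version of the transfer method of Laver, Woodin and Foreman \cite{Laver82,Foreman98}; see also \cite{EH}. The use of Galvin's theorem follows \cite{BMS}. We include the proof because we need to keep track of completeness.

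\begin{lemma}\label{lem:transfer}
Assume $\DD(\mu)$. Let $\omega\leq\kappa\leq\mu$, and let $D$ be a uniform $\kappa$-complete ultrafilter over $\mu$. Then there is a uniform $\kappa$-complete ultrafilter $U$ over $\mu^+$ such that:
\begin{enumerate}
\item $U$ is a union of $\mu^+$ normal filters. Consequently $\Gal(U,\mu^+,\mu^{++})$ holds.
\item $U$ is weakly normal and contains $S^{\mu^+}_\mu$. Consequently it is not $(\mu,\mu^+)$-regular.
\item For every $\nu\leq\mu$, the ultrapower of $\nu$ by $U$ order-embeds into the ultrapower of $\nu$ by $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=\Col(\mu,\mu^+)$, and let $\dot{\mathcal U}$ name the ultrafilter given by $\DD(\mu)$. We first construct functions $f_\alpha\colon\mu\to K$, for $\alpha<\mu^+$, such that:
\begin{itemize}
\item if $\xi<\alpha$, then $f_\alpha(\beta)\leq f_\xi(\beta)$ for all large $\beta<\mu$;
\item every dense open $E\subseteq K$ contains $\ran(f_\alpha)$ for some $\alpha$.
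\end{itemize}
Use $\diamondsuit(S^{\mu^+}_\mu)$ to fix sets $E_\alpha\subseteq\alpha^{<\mu}$ such that each $E\subseteq K$ satisfies $E\cap\alpha^{<\mu}=E_\alpha$ for stationarily many $\alpha\in S^{\mu^+}_\mu$.

Let $f_0$ be constantly $\emptyset$. At stage $\alpha>0$, list $\alpha$ as $\la\xi_i:i<\mu\ra$. Let $f(\beta)$ be the union of those $f_{\xi_i}(\beta)$, $i<\beta$, which are comparable with $f_{\xi_k}(\beta)$ for all $k<i$. Since $\mu$ is regular, each $i$ contributes for all large $\beta$. Suppose that $\cf(\alpha)=\mu$, $\ran(f)\subseteq\alpha^{<\mu}$, and $E_\alpha$ is dense in $\alpha^{<\mu}$. Then choose $f_\alpha(\beta)\leq f(\beta)$ in $E_\alpha$ for all $\beta$. Otherwise let $f_\alpha=f$. Given a dense open $E$, the first case occurs with $E_\alpha\subseteq E$ for some $\alpha$, by the usual closure argument.

For $\alpha<\mu^+$ and $Z\in D$, let
\[F_{\alpha,Z}=\{X\subseteq\mu^+:f_\alpha(\beta)\Vdash X\in\dot{\mathcal U}\text{ for all }\beta\in Z\}.\]
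These are normal filters containing $S^{\mu^+}_\mu$ and the cobounded sets, and they form a directed family. Let $U$ be their union. Given $\mathcal X\subseteq P(\mu^+)$ of size less than $\mu$, there is $\alpha$ such that every $f_\alpha(\beta)$ decides $\dot{\mathcal U}\cap\mathcal X$. Since $D$ is a $\kappa$-complete ultrafilter, so is $U$.

As $2^\mu=\mu^+$, there are only $\mu^+$ filters $F_{\alpha,Z}$. Given $\mu^{++}$ members of $U$, one of these filters contains $\mu^{++}$ of them. Galvin's theorem, applied to that filter, proves (1).

Let $g$ be regressive on $\mu^+$. For some $\alpha$, each $f_\alpha(\beta)$ forces that $g$ takes a particular value $\hat g(\beta)$ on a set in $\dot{\mathcal U}$. Then $g\leq\sup_{\beta<\mu}\hat g(\beta)<\mu^+$ on a set in $U$. So $U$ is weakly normal.

Suppose that $\la X_\xi:\xi<\mu^+\ra$ witnessed $(\mu,\mu^+)$-regularity. The function $\zeta\mapsto\sup\{\xi<\zeta:\zeta\in X_\xi\}$ would be regressive on $S^{\mu^+}_\mu$, and so strictly below some fixed $\xi$ on a set in $U$. That set meets $X_\xi$ above $\xi$, a contradiction. This proves (2).

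For $g\colon\mu^+\to\nu$, the function $\hat g\colon\mu\to\nu$ is well defined modulo bounded sets, and $g<_Ug'$ holds exactly when $\hat g<_D\hat g'$. This proves (3).
\end{proof}

\begin{theorem}\label{thm:galvin}
Relative to a huge cardinal, it is consistent that $\GCH$ holds, there is a proper class of supercompact cardinals, and for every supercompact $\kappa$:
\begin{enumerate}
\item For every regular $\mu\geq\kappa$ there is a uniform $\kappa$-complete ultrafilter over $\mu^+$ which has the Galvin property and is not $(\mu,\mu^+)$-regular.
\item For every $n<\omega$ there is a uniform $\kappa$-complete ultrafilter $U$ over $\kappa^{+n}$ with $j_U(\kappa)<\kappa^{++}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Work in the model of Theorem~\ref{thm:global}. Every regular $\mu\geq\kappa$ carries a uniform $\kappa$-complete ultrafilter, so (1) follows from Lemma~\ref{lem:transfer}. For (2), start with a normal measure $D$ on $\kappa$ and apply the lemma $n$ times. This gives $j_U(\kappa)\leq j_D(\kappa)<(2^\kappa)^+=\kappa^{++}$.
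\end{proof}

\begin{remark}\label{rem:singular}
If $\mu$ is singular, then every uniform ultrafilter over $\mu^+$ is $(\mu,\mu^+)$-regular \cite{Kanamori76}. Under $\GCH$, \cite[Cor.~2.9]{BW} then shows that no uniform $\sigma$-complete ultrafilter over $\mu^+$ has the Galvin property. So in our model, for $\mu$ at or above the least supercompact cardinal, $\mu^+$ carries a uniform $\sigma$-complete ultrafilter with the Galvin property if and only if $\mu$ is regular.
\end{remark}

\subsection{Martin's Maximum}
Larson \cite{Larson} showed that $\omega_2$-directed closed forcing preserves Martin's Maximum. Taking $\kappa=\omega_2$ in Theorem~\ref{thm:main}, we get:

\begin{corollary}
If Martin's Maximum holds and there is an almost huge cardinal, then in a forcing extension Martin's Maximum holds and there is a normal $\omega_3$-dense ideal on $\omega_3$.
\end{corollary}

\subsection{Possible strengthenings}
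We used an almost huge cardinal to obtain a dense ideal, but a single ultrafilter might need less.

\begin{question}
Is a supercompact cardinal enough for the consistency of a uniform $\sigma$-complete ultrafilter over a successor cardinal with the Galvin property?
\end{question}

The negative half of Remark~\ref{rem:singular} uses cardinal arithmetic.

\begin{question}
Does $\ZFC$ prove that no uniform $\sigma$-complete ultrafilter over the successor of a singular cardinal has the Galvin property?
\end{question}

\end{document}
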